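# Balanced path decompositions of regular graphs: constant girth or weak expansion suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouider and Lonc conjectured that every $2\ell$-regular graph decomposes into paths of length $\ell$, each vertex being an end of exactly two paths. They proved this for girth at least $(\ell+3)/2$, and Botler and Talon proved it for $\ell=4$. We prove it for all large $\ell$ and all graphs that have no nearly isolated set of at most $\ell^{1+o(1)}$ vertices. Consequently it holds for every $\ell$ when the girth exceeds an absolute constant. For large $\ell$ it holds for all $C_4$-free graphs.

## 1. Introduction

Graphs are finite and simple, $P_\ell$ is the path with $\ell$ edges, and $\log$ is the natural logarithm. A $P_\ell$-decomposition of a $2m\ell$-regular graph is *balanced* if every vertex is an end of exactly $2m$ paths. The following conjecture strengthens the path case of the Graham–Häggkvist conjecture.

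**Conjecture (Kouider and Lonc [6]).** Every $2\ell$-regular graph has a balanced $P_\ell$-decomposition.

The best previous general results that I know of are these.

- Kouider and Lonc [6] proved the conjecture for girth at least $(\ell+3)/2$.
- Botler and Talon [2] removed the girth condition for $\ell=4$, and suggested improving it for $\ell>4$.
- Botler, Mota, Oshiro and Wakabayashi [1] found $P_\ell$-decompositions of $2m\ell$-regular graphs of girth at least $g$ when $m>\lfloor(\ell-2)/(g-2)\rfloor$. For arbitrary graphs this requires $m\ge\ell-1$.
- Montgomery, Müyesser, Pokrovskiy and Sudakov [10] decomposed all but an $o(1)$ fraction of the edges of any $d$-regular graph into paths of length $(1-o(1))d$.

We replace the linear girth condition by a weak expansion condition on small sets. Let $\partial S$ be the number of edges with exactly one end in $S$.

**Theorem 1.** There is an $\ell_0$ such that the following holds for all $\ell\ge\ell_0$ and $m\ge1$. Let $G$ be $d$-regular, where $d=2m\ell$, and suppose that
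$$\partial S\ge \frac{d|S|}{\log\ell}\qquad\text{whenever}\qquad |S|\le \ell\exp\big((\log\ell)^{2/3}\big).\tag{1}$$
Then $G$ has a balanced $P_\ell$-decomposition.

**Corollary 2.**

(a) There is an absolute constant $g_0$ such that, for every $\ell$, the conjecture holds for graphs of girth at least $g_0$.

(b) For every bipartite graph $H$ and all sufficiently large $\ell$, the conjecture holds for graphs with no subgraph isomorphic to $H$. In particular, girth $5$ suffices for large $\ell$.

(c) For $\ell\ge\ell_0$, the conjecture holds for graphs with at least $2\ell\exp((\log\ell)^{2/3})$ vertices and second adjacency eigenvalue $\lambda_2\le(1-2/\log\ell)2\ell$.

(d) For $\ell\ge\ell_0$ and $m\ge\exp((\log\ell)^{2/3})$, every $2m\ell$-regular graph has a balanced $P_\ell$-decomposition.

Part (d) lowers the bound $m\ge\ell-1$ of [1] to $\ell^{o(1)}$. The constants $\ell_0$ and $g_0$ are very large, so we also prove an explicit bound, which is below $(\ell+3)/2$ for $\ell\ge90$.

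**Theorem 3.** For every $\ell$, the conjecture holds for graphs of girth at least $6\log_2\ell+7$.

These results do not settle the conjecture for all graphs at any new value of $\ell$. For large $\ell$, what remains are the graphs containing a small set that violates (1).

*Proof of Corollary 2.* For (b), the Kővári–Sós–Turán theorem [7] says that an $H$-free graph on $z$ vertices has average degree $O(z^{1-c})$ for some $c=c(H)>0$. So the sets in (1) induce average degree $o(\ell)$, and (1) holds. Part (a) follows from (b) for large $\ell$, and from Theorem 3 for the other values. For (c), use the standard inequality $\partial S\ge(d-\lambda_2)|S|(1-|S|/|V(G)|)$. In (d), the sets in (1) have size at most $d/2$, so $\partial S\ge d|S|/2$. ∎

As in [2], we grow the paths outwards from their middles, with two path ends at each vertex. This leaves only a binary choice per vertex at each step. Sections 4–6 arrange the edges so that these binary choices spread a path end over many more than $\ell$ vertices. Section 7 makes the choices.

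## 2. Tools

Let $V=V(G)$. A *$k$-layer* is a directed multigraph on $V$ with all in-degrees and out-degrees equal to $k$. An Eulerian orientation of a $2k$-regular graph is a $k$-layer. By König's theorem, a $k$-layer splits into $k$ $1$-layers.

The matrix $M_A$ of a $k$-layer $A$ is its adjacency matrix divided by $k$. It is doubly stochastic. Write $M(S,U)=\sum_{x\in S,y\in U}M(x,y)$, and let $\|\cdot\|$ denote the largest entry of a matrix or vector. We often use that multiplication by a doubly stochastic matrix, on either side, cannot increase the largest entry.

A *wiring* of $k$-layers $A_1,\dots,A_j$ consists, for every vertex $v$ and every $i<j$, of a bijection from the arcs of $A_i$ entering $v$ to the arcs of $A_{i+1}$ leaving $v$. It partitions the arcs into walks of length $j$, called *threads*. In a *random wiring*, the bijections are independent and uniform.

A *free step* forward from an arc chooses a uniformly random arc of the next layer leaving its head. Free steps backward are defined symmetrically. In a random wiring, the thread through a given arc is obtained by free steps in both directions.

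An *atomic event* prescribes some values of the bijections. It *involves* the arcs in the prescribed pairs, and $|E|$ denotes the number of arcs involved in $E$.

**Lemma 4.** Let $\mathcal E$ be a family of atomic events for independent random wirings, and let $\eta>0$. Suppose that for every arc $\alpha$,
$$\sum_{E\in\mathcal E\text{ involving }\alpha}\Pr(E)\,e^{\eta|E|}\le\eta .$$
Then some choice of wirings avoids all events in $\mathcal E$.

*Proof.* We use the lopsided local lemma for random permutations, which goes back to Erdős and Spencer [3], in the form [4, Theorem 1.1]. It gives the conclusion if there are weights $\omega(E)\ge0$ with
$$\omega(E)\ge\Pr(E)\prod_{E'\sim E}(1+\omega(E')).$$
Here $E'\sim E$ means that the events share a domain or range element of some bijection, so they involve a common arc. With $\omega(E)=\Pr(E)e^{\eta|E|}$, the product is at most $e^{\eta|E|}$. ∎

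The next lemma is an analogue of Liggett's correlation inequality for symmetric exclusion [8].

**Lemma 5.** Wire the $k$-layers $A_1,\dots,A_j$ at random, and fix a set $X$ of arcs of $A_1$. Call an arc $y$ *occupied* if its thread begins in $X$, and let $q_y$ be the probability of this. For every set $Y$ of arcs of $A_j$,
$$\Pr(\text{all arcs of }Y\text{ are occupied})\le\prod_{y\in Y}q_y.$$

*Proof.* Use induction on $j$, the case $j=1$ being trivial. Suppose $b_v$ arcs of $Y$ leave $v$. Their predecessors form a uniformly random $b_v$-subset of the arcs of $A_{j-1}$ entering $v$. These subsets are independent of each other and of the earlier bijections.

Condition on the subsets and apply the induction hypothesis. By Maclaurin's inequality, the expected product of the $q$-values over the subset at $v$ is at most $\bar q_v^{\,b_v}$, where $\bar q_v$ is the mean over all arcs of $A_{j-1}$ entering $v$. Finally, $\bar q_v=q_y$ for every arc $y$ of $A_j$ leaving $v$. ∎

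For a probability vector $p$ on $V$, its *top set* $S_z(p)$ consists of the $z$ vertices with largest entries, omitting those with entry zero. Ties are broken by a fixed order. The following argument is due to Lovász and Simonovits [9].

**Lemma 6.** Let $0<\varphi<1$ and $1\le z_0\le|V|$. Let $p_0$ be a point mass and $p_j=p_{j-1}M_j$ for $1\le j\le J$, where each $M_j$ is doubly stochastic. Suppose that
$$M_j(S_z(p_{j-1}),U)\le(1-\varphi)z$$
for all $j$ and all sets $U$ with $|U|=z\le z_0$. Then $\|p_J\|\le e^{-\varphi^2J/8}+1/z_0$.

*Proof.* Let $I_j(z)$ be the sum of the $z$ largest entries of $p_j$. Extend it piecewise linearly to a concave function on $[0,\infty)$, equal to $1$ beyond $|V|$. We prove by induction that
$$I_j(z)\le(1-\varphi^2/8)^j\sqrt z+z/z_0 .$$
The right side is concave, so it suffices to consider integers $z$. The cases $j=0$, $z=0$ and $z>z_0$ are clear.

Let $|U|=z\le z_0$ and $I=I_{j-1}$. The weights $M_j(\{x\},U)$ lie in $[0,1]$ and sum to $z$. Their sum $a$ over $S_z(p_{j-1})$ is at most $(1-\varphi)z$. Hence
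$$p_j(U)\le I(a)+I(2z-a)-I(z).$$
By concavity this bound is nondecreasing for $a\in[0,z]$, and $I(z)\ge\frac12\big(I((1-\varphi)z)+I((1+\varphi)z)\big)$. Therefore
$$p_j(U)\le\tfrac12\big(I((1-\varphi)z)+I((1+\varphi)z)\big).$$
Now use $\frac12(\sqrt{1-\varphi}+\sqrt{1+\varphi})\le1-\varphi^2/8$. ∎

The last tool finds an exactly regular sample of a graph, with errors independent of $|V|$. Its proof combines integral flows with the multiplicative weights method [5].

**Lemma 7.** Let $k\ge4$ and $K'\in\{k^2,k^2+1,k^2+2\}$. Let $G'$ be regular of even degree $d'\ge4k^3$. At each vertex $x$, let at most $N$ *test sets* $Z$ be given, and put $\rho_x(Z)=|N_{G'}(x)\cap Z|/d'$. Then some edges of $G'$ can be oriented to form a $K'$-layer $A$ such that, for all $x$ and all its test sets,
$$\frac{|N_A^-(x)\cap Z|}{K'}\le\rho_x(Z)+\frac{\log N+9}{\sqrt k},\qquad \frac{|N_A^+(x)\cap Z|}{K'}\le2\rho_x(Z)+\frac{\log N+9}{\sqrt k}.$$

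*Proof.* We remove a $k$-layer in each of $k$ rounds. At a vertex $x$, let $h^-(Z)$ and $h^+(Z)$ be the fractions of that round's in-neighbours and out-neighbours lying in $Z$. The *gains* of $(Z,-)$ and $(Z,+)$ in the round are
$$h^-(Z)-\rho_x(Z)\qquad\text{and}\qquad h^+(Z)-2\rho_x(Z).$$
Both lie in $[-2,1]$. Give $(Z,\pm)$ the weight $w^\pm(Z)=\exp(\Gamma/\sqrt k)$, where $\Gamma$ is its total gain so far. Put $f_x^\pm(y)=\sum_{Z\ni y}w^\pm(Z)$ and $W^\pm=\sum_Zw^\pm(Z)$.

Consider one round, and let $2D$ be the current degree. Since $d'\ge4k^3$, each $Z$ contains at most a fraction $\rho_x(Z)+1/k$ of the current neighbours of $x$.

At each $x$, sort the current edges by $f_x^-$ and pair them consecutively. These pairings split the graph into closed trails. Orient the edges along the trails, so that one edge of each pair enters $x$. The mean of $f_x^-$ over the in-neighbours then exceeds its mean over all current neighbours by at most $W^-/D\le W^-/k$. The mean of $f_x^+$ over the out-neighbours is at most twice its mean over all current neighbours.

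Now sort the in-arcs at each $x$ by $f_x^-$ and the out-arcs by $f_x^+$, heaviest first. There is a $k$-layer using at most $\lceil jk/D\rceil$ of the first $j$ arcs of each list, for every $j$. Indeed, these nested constraints can be written as capacities along one path per list in a flow network, with each arc, of capacity $1$, joining its two lists. Giving every arc the value $k/D$ is a feasible flow of value $k|V|$, so an integral one exists. By summation by parts, the mean of $f_x^\pm$ over the selected arcs exceeds its mean over the whole list by at most $W^\pm/k$.

Remove this $k$-layer. The estimates above show that the weighted mean gain at each vertex is at most $3/k$. Since $e^u\le1+u+u^2$ for $|u|\le1$, the total weight at the vertex is multiplied by at most $e^{7/k}$. After $k$ rounds, every total gain is therefore at most $\sqrt k(\log(2N)+7)$. Take the union of the $k$ layers and add $K'-k^2$ further $1$-layers arbitrarily. ∎

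## 3. Cores and arms

Suppose a $2\ell$-regular graph has been decomposed into trails that form the arcs of a $1$-layer and of $2$-layers $F_1,\dots,F_h$. The arcs of the $1$-layer are the *cores*. Let $F_0$ be the $2$-layer containing each core once in each direction.

Wire $F_0,\dots,F_j$. This attaches to each end of each core an *arm*, with one arc from each of $F_1,\dots,F_j$. We call the resulting trails the *current trails at time $j$*. Each arc $a\in F_j$ ends one current trail $Q(a)$. The other end of that trail is an arc $a'\in F_j$, the *partner* of $a$. The map $a\mapsto a'$ is a bijection. At time $h$ the trails decompose the graph, with exactly two ends at each vertex.

Given the state at time $j$, wire $F_j,\dots,F_{j+w}$ at random, and fix $\alpha\in F_{j+i}$ with $0\le i\le w$. We compare the resulting trail through $\alpha$ with the *free model at $\alpha$*. In this model we take $i$ free steps backward from $\alpha$ to an arc $a\in F_j$, take $w-i$ free steps forward from $\alpha$, and take $w$ free steps forward from $a'$. All choices are independent. The result is an extension of $Q(a)$ at both ends.

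**Observation 8.** Every outcome that is a path has probability $2^{-2w}$ in both models. Hence any property that includes being a path fails with the same probability in both models.

Indeed, in a path the two arms never meet, so the outcome prescribes one value of each of $2w$ distinct bijections.

*Proof of Theorem 3.* Let $g$ be the girth. Split an Eulerian orientation into $\ell$ $1$-layers. Form the cores from one of them if $\ell$ is odd, and by concatenating two if $\ell$ is even. Pair the others to form $F_1,\dots,F_h$. We may assume $\ell\ge3$.

Wire all layers at random. For each possible trail that is not a path, forbid the atomic event that it occurs. Such an event involves at most $\ell+1$ arcs. The events involving $\alpha$ are mutually exclusive, so by Observation 8 their total probability is the probability that the free model at $\alpha$ repeats a vertex.

The free model generates a non-backtracking walk $x_0\dots x_\ell$ outwards from a fixed edge of $\alpha$. So $x_p=x_q$ with $p<q$ requires $q-p\ge g$. Let $c=\lfloor(g-1)/2\rfloor$. At least $c$ of the edges between $x_p$ and $x_q$ lie on one side of the fixed edge. Expose the outermost $c$ of them last.

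All but at most two of these $c$ edges are fair binary choices, so each outcome for them has conditional probability at most $2^{2-c}$. Since $2c<g$, at most one outcome gives $x_p=x_q$. There are at most $(\ell-1)(\ell-2)/2$ relevant pairs $(p,q)$, and $2^c\ge2^{5/2}\ell^3>2e\ell^3$. So Lemma 4 applies with $\eta=1/(\ell+1)$. ∎

## 4. Blocks

We now prove Theorem 1. If $m>\ell$, split $G$ into spanning $2m'\ell$-regular graphs with $\ell/3\le m'\le\ell$. Each satisfies (1), as in the proof of Corollary 2(d). So we may assume $m\le\ell$.

Put $L=\log\ell$ and
$$s=\ell e^{L^{2/3}},\qquad s_1=\ell e^{L^{2/3}/2},\qquad \sigma=3/s,\qquad \sigma_1=2/s_1,$$
$$R_0=\lceil L^4\rceil,\qquad R=\lceil L^6\rceil,\qquad k=2\lceil L^{60}\rceil,\qquad K=k^2,\qquad \mu=4KR,\qquad\theta=L^{-20},$$
$$t=\lceil L^{1/2}\rceil,\qquad \tau=30t,\qquad r=\lceil e^{L^{9/20}}\rceil,\qquad\gamma=L^{-3/5}.$$
Asymptotic notation refers to $\ell\to\infty$ and is uniform in $G$ and $m$. We have
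$$K,R,\mu,r=2^{o(t)},\qquad t=o(r),\qquad K^{\tau}=\ell^{o(1)},\qquad \ell\sigma_1\le2^{-6t}.\tag{2}$$
Also $|V|>s$, since otherwise $S=V$ violates (1).

We need integers $0<b<B$ and $R_1,\dots,R_B\in[R,2R)$ with
$$\sum_{i=1}^BK_iR_i=\ell,\qquad\text{where }K_i=\begin{cases}K+2,& i\le b,\\ K,& b<i<B,\\ K+1,& i=B.\end{cases}\tag{3}$$
Choose $R_B\in\{R,R+1\}$ with the parity of $\ell$. Choose $X\in[R,R+K)$ with $2X\equiv\ell-R_B\pmod K$. Then $Y=(\ell-(K+2)X-(K+1)R_B)/K$ is an integer larger than $R$. Writing $X$ and $Y$ as sums of integers in $[R,2R)$ gives (3). Note that $B\ge\ell/\mu>r$. We read the indices $i$ modulo $B$.

A *family* consists of $B$ *blocks*, where block $i$ is a sequence of $R_i$ $K_i$-layers. The first $R_0$ layers and the last $R_0$ layers of a block are its two *stretches*. Layers in stretches are called *sampled*.

**Proposition 9.** The edges of $G$ can be oriented and partitioned into $m$ families so that:

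**(B1)** The product of the matrices of any stretch has largest entry at most $\sigma$.

**(B2)** If $A,A'$ are distinct sampled layers, $M\in\{M_A,M_A^{\mathsf T}\}$ and $M'\in\{M_{A'},M_{A'}^{\mathsf T}\}$, then $\|MM'\|\le2\theta/K$.

*Proof.* Remove the sampled layers one at a time using Lemma 7, going through each stretch in order. They contain at most a fraction $2R_0/R\le3/L^2$ of the edges. So the remaining graph is always regular of even degree $d'\ge(1-3/L^2)d$.

When choosing a layer $A$, the test sets at $x$ are the intersections of $N_G(x)$ with:

1. all in-neighbourhoods and out-neighbourhoods in previously chosen layers;
2. all top sets of all rows of the product of the matrices of the earlier layers of the current stretch, the empty product being the identity.

There are at most $2d^3$ nonempty tests of the first kind. For the second kind, only rows indexed within distance $R_0$ of $x$ matter. The top sets of a row are nested, so each row gives at most $d$ nonempty tests. Thus we may take $\log N=L^6$, and the error term in Lemma 7 is at most $\theta$.

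Tests of the first kind have $\rho_x(Z)\le2K/d'=o(\theta)$. So a neighbourhood in $A$ has at most a fraction $2\theta$ of its vertices in any neighbourhood in an earlier layer. This gives (B2).

For (B1), suppose $|S|\le|U|=z\le s/2$, and let $e_G(S,U)$ count the adjacent pairs in $S\times U$. Enlarge $S$ to a set $S'$ of size $z$. By (1),
$$dz/L\le\partial(S'\cup U)\le2\big(dz-e_G(S',U)\big).$$
Hence $e_G(S,U)\le(1-1/(2L))dz$. If $S$ is one of the tested top sets, then
$$M_A(S,U)\le e_G(S,U)/d'+\theta z\le(1-1/(3L))z.$$
Lemma 6 bounds every entry of the product over the stretch by $e^{-R_0/(72L^2)}+2/s\le\sigma$.

Finally, split an Eulerian orientation of the remaining graph into the unsampled layers. The degrees match by (3). ∎

Each family forms a $2\ell$-regular graph, and it suffices to find a balanced $P_\ell$-decomposition of each. Fix one family from now on.

## 5. Segments

We now wire each block separately. Its threads are called *segments*. The segments of block $i$ are the arcs of a $K_i$-layer $H_i$.

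A *chain* is a walk in $G$ obtained by concatenating one or more distinct segments, each traversed in either direction, such that the block indices of consecutive segments differ by $0$ or $\pm1$.

A *rooted system* consists of:

- an index $i$ and an integer $1\le j\le r$;
- nonempty sets $S_0=\{v\},S_1,\dots,S_j\subseteq V$, each of size at most $2s_1$;
- for every $a\ge1$ and $x\in S_a$, one or two segments of $H_{i+a}$ from $S_{a-1}$ to $x$.

Its *size* is $\nu=\sum_{a\ge1}|S_a|$. It is *dense* if $\nu\ge2^t$ and at least $\gamma\nu$ of the pairs $(a,x)$ have two segments.

**Proposition 10.** The blocks can be wired so that:

**(S1)** No chain of at most $\tau$ segments is closed. Such a chain is a path if consecutive segments always come from different blocks.

**(S2)** There is no dense rooted system.

*Proof.* We apply Lemma 4 with $\eta=1/(2R)$ to two kinds of events. Fix an arc $\alpha$. We show that each kind contributes $o(1/R)$ to the sum in that lemma.

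**Events for (S1).** A *route* is a walk in $G$ with no repeated edge that moves as follows. Inside a block it uses consecutive layers, either in increasing order along the arcs or in decreasing order against them. On reaching the end of block $i$ in its direction of travel, it may continue from either end of block $i-1$, $i$ or $i+1$. Such a continuation is a *junction*. A route may start and finish in the middle of a block. The *event of the route* is that the wiring pairs every two consecutive arcs that are not separated by a junction.

Forbid the event of every closed route with at most $\tau$ junctions that either traverses a block completely or has no junction from a block to itself. A closed chain of at most $\tau$ segments is such a route. So is any nontrivial closed subwalk of such a chain whose consecutive blocks differ. Hence avoiding these events gives (S1).

Consider the forbidden routes through $\alpha$ with $j$ junctions. They have at most $2R(j+1)$ arcs, so $e^{\eta|E|}\le e^{j+1}$. The *type* of such a route records its sequence of layers and directions, and the position of $\alpha$. There are at most $2\cdot6^j(2R(j+1))^2$ types.

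A route prescribes at most $j+1$ values of any one bijection. Since $R\tau^2=o(K)$, its event has probability at most twice the product of the factors $1/K_i$ over its prescribed pairs. Associate each consecutive pair of arcs with its member farther from $\alpha$. Then every arc other than $\alpha$ supplies its factor $1/K_i$, except for one arc per junction. So the total probability for one type is at most
$$2(2K)^j\|\Pi\|,$$
where $\Pi$ is the product of the layer matrices, transposed where appropriate, at all positions other than that of $\alpha$. The factors are read cyclically, starting just after $\alpha$. There are three cases.

- *The route traverses a block completely.* This always happens if $j\ge2$. One of the two stretches of this traversal avoids $\alpha$, so $\|\Pi\|\le\sigma$ by (B1).
- *There is no complete traversal and $j=0$.* Then $\|\Pi\|\le1/K$, since the layers have no parallel arcs.
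- *There is no complete traversal and $j=1$.* The two blocks are different. If one side of the junction has at least four arcs, then two consecutive arcs among the four nearest the junction avoid $\alpha$, and they lie in distinct sampled layers. Otherwise all arcs of the route lie in distinct sampled layers, and there are at least three because $G$ is simple. Either way, (B2) gives $\|\Pi\|\le2\theta/K$.

The total contribution is therefore
$$O(R^2/K+R^2\theta)+K^{O(\tau)}\sigma=o(1/R).$$

**Events for (S2).** For each possible dense rooted system, forbid the atomic event that all its walks are segments. Fix $i$, $v$ and $\nu$. The sum of the corresponding probabilities is at most the expected number of dense systems with these parameters.

First also fix $j$, the sizes $n_a=|S_a|$, and the number $b_a$ of vertices of $S_a$ with two segments. The blocks $i+1,\dots,i+j$ are distinct, so their wirings are independent. Given $S_{a-1}$, call an arc of the last layer of block $i+a$ occupied if its segment starts in $S_{a-1}$. The occupation probabilities satisfy
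$$\sum_yq_y\le2Kn_{a-1},\qquad q_y\le\sigma n_{a-1}\le2\sigma s_1,$$
the second bound following from (B1).

The next level of the system is determined by $n_a$ occupied arcs with distinct heads and, for $b_a$ of them, a second occupied arc with the same head. By Lemma 5, the expected number of choices is at most
$$\frac{(2Kn_{a-1})^{n_a}}{n_a!}\binom{n_a}{b_a}\beta^{b_a},\qquad\text{where }\beta=4K\sigma s_1\le e^{-L^{2/3}/3}.$$
Multiply over $a$, using $n_{a-1}^{n_a}/n_a!\le e^{n_{a-1}}$, $\sum_a n_{a-1}\le\nu$ and $\sum_ab_a\ge\gamma\nu$. Then sum over the $b_a$ and over the at most $2^\nu$ compositions $(n_1,\dots,n_j)$ of $\nu$. The result is at most
$$(8eK)^\nu\beta^{\gamma\nu}\le e^{-5\nu},$$
because $\gamma L^{2/3}=L^{1/15}$ while $\log K=O(\log L)$.

Each of these events involves at most $4R\nu$ arcs, so $e^{\eta|E|}\le e^{2\nu}$. If it involves $\alpha$, there are at most $r$ choices for $i$, and $v$ is within distance $2Rr$ of $\alpha$ in $G$. The total contribution is thus at most
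$$2r\,d^{2Rr+1}\sum_{\nu\ge2^t}e^{-3\nu}=o(1/R),$$
since $Rr\log d=2^{o(t)}$. ∎

## 6. Two-layers that spread

Fix wirings as in Proposition 10. Remove a $1$-layer from $H_B$ and use its segments as cores. Split the rest of every $H_i$ into $2$-layers arbitrarily. This gives $K/2+1$ layers if $i\le b$, and $K/2$ layers otherwise. So they can be listed as $F_1,\dots,F_h$, with $h=BK/2+b$ and $F_j\subseteq H_{j\bmod B}$.

We are now in the setting of Section 3. By (3), a core with two full arms has length $\ell$. Write $P_{j,w}=M_{F_{j+1}}\cdots M_{F_{j+w}}$ for $j+w\le h$.

**Proposition 11.**

**(F1)** Each segment has at most $2R$ vertices, and each vertex lies on at most $\mu$ segments of each $H_i$.

**(F2)** Take a core and any two arms, not necessarily from a common wiring. Then any at most $\tau$ consecutive segments form a path.

**(F3)** $\|P_{j,w}\|\le2^{-w}$ for $w\le\tau/2$.

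**(F4)** $\|P_{j,r}\|\le\sigma_1$.

*Proof.* A vertex occupies each of the $R_i+1\le2R$ positions in exactly $K_i$ segments of $H_i$. This gives (F1).

If the segments in (F2) are distinct, apply (S1). Otherwise take the first segment common to the two arms. The segments between its two occurrences form a closed chain, contrary to (S1).

For (F3), suppose two distinct walks through $F_{j+1},\dots,F_{j+w}$ have the same ends. Follow them from their first different segments until they next meet. This gives a closed chain of at most $2w$ segments, contrary to (S1).

For (F4), fix $v$ and let $p^{(u)}$ be row $v$ of $P_{j,u}$. Define
$$u_0=0,\qquad w_c=t+\lceil2\gamma u_c\rceil,\qquad u_{c+1}=u_c+w_c,\qquad J=\lceil2\cdot10^5L\rceil .$$
Then $u_J\le J(t+1)e^{2\gamma J}=\exp(O(L^{2/5}))\le r$. We verify the hypothesis of Lemma 6 for the matrices $P_{j+u_c,w_c}$, $0\le c<J$, with $\varphi=1/100$ and $z_0=s_1$. This suffices, as it gives
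$$\|p^{(r)}\|\le\|p^{(u_J)}\|\le e^{-J/80000}+1/s_1\le\sigma_1.$$

Suppose instead that $S=S_z(p^{(u_c)})$ and $|U|=z\le s_1$ satisfy $P_{j+u_c,w_c}(S,U)>0.99z$. By (F3), the left side is at most $z^22^{-t}$. Hence $z>2^{t-1}$.

For $0\le u\le w_c$ put $f_u=\mathbf 1_SP_{j+u_c,u}$. Its entries lie in $[0,1]$ and sum to at most $z$. The sum of their squares is nonincreasing in $u$, and by Cauchy–Schwarz it is at least $0.98z$ when $u=w_c$. So for every $u$,
$$0.98z\le\sum_xf_u(x)^2\le\tfrac34z+\tfrac14\,|\{x:f_u(x)\ge\tfrac34\}| .$$
Thus at least $0.9z$ vertices have $f_u(x)\ge3/4$.

Put $T_{u_c+u}=\{x:f_u(x)\ge1/2\}$. These sets have size at most $2z$, and $T_{u_c}=S$. For $u\ge1$, the value $f_u(x)$ is the mean of $f_{u-1}$ over the tails of the two arcs entering $x$. So each member of $T_{u_c+u}$ receives a segment from the preceding set, and each member with $f_u(x)\ge3/4$ receives two.

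Every vertex of $S$ is reachable from $v$. Choosing one predecessor for each vertex, going backwards, gives sets $T_{u_c-1},\dots,T_0=\{v\}$ of size at most $z$. We obtain a rooted system of size $\nu$ with
$$2^t\le0.9zw_c\le\nu\le z(u_c+2w_c).$$
At least $0.9zw_c$ of its pairs have two segments. This number is at least $\gamma\nu$, since $\gamma u_c\le w_c/2$ and $\gamma=o(1)$. So the system is dense, contrary to (S2). ∎

By (F3) and (F4), the arc reached from a given arc by $u$ free steps, forward or backward, equals any specified arc with probability at most
$$2^{-\min(u,6t)},\qquad\text{and at most }\sigma_1\text{ if }u>r.\tag{4}$$

## 7. Growing the paths

A *free continuation* of $a\in F_j$ consists of $\min(6r,h-j)$ free steps forward from $a$. The *ancestors* of $y\in F_{j+t}$ are the arcs of $F_j$ from which $y$ can be reached. By (F3) there are exactly $2^t$ of them, and $t$ free steps backward from $y$ choose one uniformly.

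Put $\delta=2^{-3t}$. Call the state at time $j$ *good* if the following hold.

**(I1)** Every current trail is a path. When both its ends are extended by independent free continuations, it fails to remain a path with probability at most $\delta$.

**(I2)** If $j+t\le h$, then for every $y\in F_{j+t}$ and every vertex $x$, at most $2^{t/2}$ ancestors $a$ of $y$ satisfy $x\in Q(a)$.

Two segments of an extended trail *collide* if they share a vertex, other than the common end of consecutive segments. The extended trail is a path exactly when there is no collision. By (F2), the positions of colliding segments differ by at least $\tau$.

The state at time $0$ is good. For (I2), a vertex lies on $Q(a)$ for at most $2\mu$ arcs $a\in F_0$. For (I1), cores are paths by (F2). Of two segments whose positions differ by at least $\tau$, one can be generated by at least $\tau/2$ free steps after the other is known. By (F1) and (4), the probability of any collision is at most $(12r+1)^2\,2R\mu\,2^{-6t}\le\delta$.

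**Proposition 12.** Suppose the state at time $j$ is good, $3r\le w\le6r$ and $j+w\le h$. Then $F_j,\dots,F_{j+w}$ can be wired so that the state at time $j+w$ is good.

*Proof.* Throughout, $Q(a)$ refers to time $j$. The family is $2\ell$-regular, so
$$\text{each vertex lies on }Q(a)\text{ for at most }4\ell\text{ arcs }a\in F_j.\tag{5}$$
We apply Lemma 4 with $\eta=1/(2w+2)=2^{-o(t)}$ to two kinds of events. Fix an arc $\alpha\in F_{j+i}$, where $0\le i\le w$. We show that each kind contributes $o(\eta)$.

**Events for (I2).** Let $\kappa=\lceil2^{t/2-1}\rceil$. For a vertex $x$ and an arc $y\in F_{j+w+t}$, consider threads that start at an arc $a\in F_j$ with $x\in Q(a)$ and end at an ancestor of $y$. Forbid each set of $\kappa$ such threads.

At most $w\mu$ new segments contain $x$. So if none of these events occurs, the count in (I2) at time $j+w$ is at most $\kappa-1+2w\mu\le2^{t/2}$.

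By (4), (5) and Lemma 5, the events for a fixed pair $(x,y)$ have total probability at most
$$(2^t\cdot4\ell\sigma_1)^\kappa\le e^{-3\kappa}.$$
Each has $e^{\eta|E|}\le e^\kappa$. If one involves $\alpha$, there are at most $2^{w+t}$ choices for $y$ and at most $2^w(\ell+1)$ choices for $x$. Since $w+t+L=o(\kappa)$, the contribution is $o(\eta)$.

**Events for (I1).** Take any current path and any extension of both its arms by $w$ segments whose result violates (I1) at time $j+w$. Forbid the event that this extension occurs. Each such event has $e^{\eta|E|}\le e$, and the events involving $\alpha$ are mutually exclusive. By Observation 8, it suffices to show that the free model at $\alpha$ violates (I1) with probability $o(\eta)$.

Let $a$ be the arc of $F_j$ reached in that model, and let $Q=Q(a)$. Continue both arms by independent free continuations beyond time $j+w$. Write $W_u$ and $W'_u$ for the arcs in $F_{j+u}$ of the arms through $a$ and $a'$, so that $W_0=a$ and $W_i=\alpha$. Call $u$ their *depth*.

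Let $C_1$ be the event of a collision among $Q$ and the new segments of depth at most $w$. Let $C_2$ be the event of a collision involving a segment of depth greater than $w$. Markov's inequality, applied to the conditional probability of $C_2$ given the trail up to depth $w$, gives
$$\Pr(\text{(I1) is violated})\le\Pr(C_1)+\Pr(C_2)/\delta.\tag{6}$$

By (I1) at time $j$, no collision occurs among $Q$ and the segments of depth at most $t$. Indeed, any particular pair of $t$-step continuations has probability $2^{-2t}>\delta$. There are only $2^{o(t)}$ depths and pairs of depths, so we may bound the other collisions one depth or pair at a time.

*Case 1: two new segments in the same arm.* Their depths differ by at least $\tau$. The arm is generated outwards from $\alpha$ or from $a'$, so one segment can be generated by at least $\tau/2$ free steps after the other is known. The collision probability is at most $2R\mu\,2^{-6t}$.

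*Case 2: $W_u$ and $W'_{u'}$, with $u,u'\ge1$.* We can expose them in three ways.

- Given the whole first arm, $W'_{u'}$ is generated by $u'$ free steps.
- If $u>i$, then $W_u$ is generated by $u-i$ free steps, independently of the second arm.
- Given $W_u$, the arc $a$ is generated by $\min(i,u)$ free steps backward. The resulting bound (4) for $a$ also holds for $W'_{u'}$, because the partner map is a bijection and free steps are doubly stochastic on arcs.

One of $u'$, $u-i$ and $\min(i,u)$ is at least $\max(u,u')/2$. So the collision probability is at most
$$2R\mu\,2^{-\min(\max(u,u')/2,\;6t)}.$$
We may assume $\max(u,u')>t$. This case therefore contributes at most $2^{-t/2+o(t)}$ to $\Pr(C_1)$, and at most $2^{-6t+o(t)}$ to $\Pr(C_2)$.

*Case 3: $W'_u$ and $Q$.* Condition on $a$. By (I1), all depths $u\le w$ together contribute at most $\delta$. By (4), each depth $u>w$ contributes at most $(\ell+1)\mu\sigma_1$.

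*Case 4: $W_u$ and $Q$, with $t<u\le w$.* Suppose first that $i\le t$. At most $2^t$ arcs $a$ lead to $\alpha$. A particular $w$-step walk from $a$ through $\alpha$ has probability $2^{-w}$, both in our model and in a free continuation of $a$. So by (I1), this case contributes at most $2^t\delta$.

Now suppose that $i>t$, and condition on $W_t,W_{t+1},\dots$. Then $a$ is a uniformly random ancestor of $W_t$. By (I2), the path $Q$ meets $W_u$ with probability at most $2R\,2^{-t/2}$.

*Case 5: $W_u$ and $Q$, with $u>w$.* Here $a$ and $W_u$ are independent. If $i\le r$, then $u-i>r$, and (4) bounds the collision probability by $(\ell+1)\mu\sigma_1$. If $i>r$, then (4) and (5) bound it by $2R\cdot4\ell\sigma_1$.

Adding the five cases and using (2),
$$\Pr(C_1)\le2^{-t/2+o(t)},\qquad\Pr(C_2)\le2^{-6t+o(t)}.$$
So the right side of (6) is at most $2^{-t/2+o(t)}=o(\eta)$, and Lemma 4 gives the required wiring. ∎

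*Proof of Theorem 1.* Since $h\ge3r$, it is a sum of integers in $[3r,6r]$. Starting from time $0$, repeated use of Proposition 12 gives a good state at time $h$. The current trails are then paths of length $\ell$. They partition the edges of the family, and every vertex is an end of exactly two of them. The union over the $m$ families is a balanced $P_\ell$-decomposition of $G$. ∎
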